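\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathrsfs,mathtools,amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{Stable Emergence of the Partial Trace}\\
\textbf{from Two Marginal Distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reduced state of a subsystem can be derived by demanding that the Born
rule agree with classical marginalization. The usual derivation demands exact
agreement for every local observable. Here, we determine how many outcomes
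must be checked and how much an error in them is amplified. We consider any
rule that assigns local states to global states and respects statistical
mixtures. For a subsystem of dimension $d\ge3$ and any $N\ge3$, we construct
two observables, with at most $N$ and three outcomes, such that an error
$\eps$ in their marginals places the rule within
$C\lceil\log_N d\rceil^{2}\eps$ of the partial trace. The constant $C$ is
absolute, and for quantum channels the bound holds in diamond norm. We prove
that this order is optimal: every collection of measurements with $N$ outcomes
in total loses a factor of at least $\lceil\log_N d\rceil^{2}$. For position
and momentum, whether discrete or continuous, only a constant factor is lost.
\end{abstract}

\section{Introduction}

\noindent Predictions about one part of a composite quantum system are made
with a reduced density operator, which is computed from the global state by a
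partial trace. Textbooks justify this prescription by showing that no other
one gives the correct statistics for all local measurements \cite{NC}.

Macho-Ortiz, Fraile-Pel\'aez and Capmany have recently expressed this
justification in the language of classical probability \cite{MFC}. They require
the Born probabilities of the local state to be the marginals of the joint Born
probabilities, and they obtain the partial trace as a consequence. The
requirement is imposed exactly and on every observable of the subsystem. Some
such strength is needed when each state is treated separately, because the
populations in a few bases do not determine a density operator.

However, a prescription for reduced states acts on all states at once, and
classical probability also relates its values on different states. If a
preparation is drawn at random and its label is forgotten, the local state must
be the corresponding mixture of local states. This is marginalization again,
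now over the label. With this condition, known results on positive maps show
that a few exact marginals can suffice \cite{Priestley,Stormer}. Those results
do not say what remains when the marginals are slightly wrong and the dimension
is large.

The aim of this work is to answer that question up to an absolute constant. We
show that approximate marginalization for two explicit observables implies
approximate marginalization for all observables, with a linear dependence on
the error. We also show that our observables are optimal among all measurements
with the same total number of outcomes. For a subsystem of $n$ qubits and any
fixed number of outcomes, at least six, the best amplification factor is of
order $n^{2}$. It is bounded independently of $d$ exactly when the number of
outcomes grows at least as a fixed power of $d$.

\section{Preliminary mathematical concepts}

\noindent Let $A$ and $B$ be quantum systems with separable state spaces
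$\mathscr{E}_A$ and $\mathscr{E}_B$. Until Section~4, $\mathscr{E}_A$ has
finite dimension $d$. A \emph{reduction rule} is a map $\cR$ from the density
operators of $AB$ to those of $A$ that respects mixtures:
\begin{equation}
\cR\bigl(t\rho+(1-t)\rho'\bigr)=t\,\cR(\rho)+(1-t)\,\cR(\rho'),
\qquad 0\le t\le1.\label{eq:affine}
\end{equation}
Such a map extends uniquely to a positive, trace-preserving linear map. We do
not assume that it is completely positive. When it is, we call it a channel.

A \emph{test} is a family of measurements on $A$, each given by effects
$F_i\ge0$ with $\sum_iF_i=1$. A measurement is a \emph{sharp observable} if its
effects are projections. Together with any measurement $\{G_j\}$ on $B$, the
Born rule gives the probabilities $P_A(i)=\Tr[F_i\cR(\rho)]$ and
$P_{AB}(i,j)=\Tr[(F_i\otimes G_j)\rho]$. We define:
\begin{equation}
\eps\coloneqq\sup_{\{F_i\},\,\rho}\ \sum_i\Bigl|P_A(i)-\sum_jP_{AB}(i,j)\Bigr|,
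\qquad
\delta\coloneqq\sup_{\rho}\bigl\|\cR(\rho)-\Tr_B\,\rho\bigr\|_1,
\label{eq:errors}
\end{equation}
where $\{F_i\}$ runs over the test. Thus $\eps$ is the violation of the
marginalization rule on the test. By the duality between the trace norm and the
operator norm, $\delta$ is its largest violation over all observables.

We also allow a finite-dimensional reference system $S$, provided that
$\cR\otimes\mathrm{id}_S$ is positive. In that case, $\delta$ compares
$\cR\otimes\mathrm{id}_S$ with $\Tr_B\otimes\mathrm{id}_S$ on the states of
$ABS$, and $\eps$ is unchanged. A trivial $S$ is always allowed. For a channel
every $S$ is allowed, and the supremum of $\delta$ over $S$ is the diamond norm
$\|\cR-\Tr_B\|_\diamond$.

\subsection{The dual picture}

\noindent From now on we omit identity factors, so that an operator on $A$ also
denotes its extensions to $AS$ and $ABS$. Let $\Phi$ be the dual of
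$\cR\otimes\mathrm{id}_S$. It is a positive unital map from the operators on
$AS$ to those on $ABS$. We put $D(x)\coloneqq\Phi(x)-x$, so that $D(1)=0$ and:
\begin{equation}
\eps=\sup_{\{F_i\},\ -1\le c_i\le1}\Bigl\|D\Bigl(\sum_ic_iF_i\Bigr)\Bigr\|,
\qquad
\delta=\sup_{x=x^\dagger,\ \|x\|\le1}\|D(x)\|.\label{eq:dual}
\end{equation}
In particular, $\eps\le\delta\le2$. The quantity
$\eta\coloneqq\sqrt{\eps\delta}\ge\eps$ will be our unit of error.

Let $a\circ b\coloneqq(ab+ba)/2$ be the Jordan product. For Hermitian $a$ and
$b$, consider the symmetric bilinear form:
\begin{equation}
\Gamma(a,b)\coloneqq D(a\circ b)-a\circ D(b)-D(a)\circ b.
\end{equation}
Kadison's inequality states that every positive unital map obeys
$\Phi(a^2)\ge\Phi(a)^2$ for Hermitian $a$ \cite{Kadison}. Hence
$\Gamma(a,a)=\Phi(a^2)-\Phi(a)^2+D(a)^2\ge0$. Writing
$\gamma(a)\coloneqq\|\Gamma(a,a)\|^{1/2}$ and applying the Cauchy--Schwarz
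inequality to each expectation value of $\Gamma$, we obtain:
\begin{equation}
\|\Gamma(a,b)\|\le\gamma(a)\gamma(b),\qquad
\gamma(a)^2\le\|D(a^2)\|+2\|a\|\,\|D(a)\|\le3\delta\|a\|^2.\label{eq:CS}
\end{equation}

\subsection{Maps that almost commute with $D$}

\noindent For an operator $a$ on $A$, we define $\sL_a(x)\coloneqq ax$,
$\sR_a(x)\coloneqq xa$ and $\sJ_a(x)\coloneqq a\circ x$. Any polynomial $T$ in
such maps acts on the operators of both $AS$ and $ABS$. We denote by $\|T\|$
the larger of its two norms, and we put $\nu(T)\coloneqq\|DT-TD\|$. Then $\nu$
is a seminorm, and:
\begin{equation}
\nu(TT')\le\nu(T)\|T'\|+\|T\|\,\nu(T').\label{eq:Leibniz}
\end{equation}
Throughout, $C$ denotes an absolute constant whose value may change from line
to line. It depends neither on the dimensions, nor on the number of outcomes,
nor on $\cR$. The word ``bounded'', applied to a degree, a coefficient or a
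number of terms, means bounded by such a constant.

We say that $T$ is \emph{controlled} if $\|T\|\le C$ and $\nu(T)\le C\eta$. By
Eq.\,(\ref{eq:Leibniz}), a bounded number of products and linear combinations
with bounded coefficients preserves this property. We will use the following
identities, which are verified by expanding both sides:
\begin{align}
\sL_a\sR_a&=2\sJ_a^2-\sJ_{a^2},\label{eq:id1}\\
\sL_{[a,b]}&=\sJ_{[a,b]}+2[\sJ_a,\sJ_b],\label{eq:id2}\\
\sL_{[a,b]}&=2[\sL_a,\sJ_b],\label{eq:id3}\\
\sJ_{(a\circ b)\circ c}&=\sJ_{a\circ b}\sJ_c+\sJ_{b\circ c}\sJ_a
+\sJ_{c\circ a}\sJ_b-\sJ_a\sJ_c\sJ_b-\sJ_b\sJ_c\sJ_a.\label{eq:id4}
\end{align}

Suppose that the test consists of sharp observables. We call an operator
\emph{accessible} if it is a Jordan polynomial in their spectral projections,
with bounded degree, bounded complex coefficients and a bounded number of
terms. Here a spectral projection may correspond to any set of outcomes. If $a$
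and $b$ are accessible, then so is $aba$, by Eq.\,(\ref{eq:id1}).

\begin{lemma}\label{lem:Jordan}
For a test of sharp observables, $\sJ_a$ is controlled in the following two
cases: (i) $a$ is a function of one observable of the test and $\|a\|\le1$;
(ii) $a$ is accessible.
\end{lemma}

\paragraph{Proof.}
We have $D(a\circ x)-a\circ D(x)=D(a)\circ x+\Gamma(a,x)$ for Hermitian $a$ and
$x$. Splitting a general $x$ into its Hermitian and anti-Hermitian parts,
Eq.\,(\ref{eq:CS}) gives:
\begin{equation}
\nu(\sJ_a)\le2\|D(a)\|+2\sqrt{3\delta}\,\gamma(a),\qquad a=a^\dagger.
\label{eq:nuJ}
\end{equation}
In case (i) with $a$ Hermitian, both $\|D(a)\|$ and $\|D(a^2)\|$ are at most
$\eps$. Hence $\gamma(a)^2\le3\eps$ and $\nu(\sJ_a)\le8\eta$. Complex functions
follow by linearity.

In case (ii), it suffices to treat Jordan monomials in the reflections $2p-1$,
where $p$ is a spectral projection. Degree one is covered by (i). For degree
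two, let $s$ and $t$ be two such reflections, and put $c=s\circ t$ and
$t'=sts$. Then:
\begin{equation}
t'=2s\circ c-t,\qquad c^2=\tfrac12(1+t'\circ t).
\end{equation}
Every Hermitian unitary $u$ satisfies $\Gamma(u,u)=-2u\circ D(u)$, and thus
$\gamma(u)^2\le2\|D(u)\|$. We apply this to $s$, $t$ and $t'$. Since
$\|D(s)\|,\|D(t)\|\le\eps$, Eq.\,(\ref{eq:CS}) yields successively:
\begin{align}
\|D(c)\|&\le2\eps+\gamma(s)\gamma(t)\le4\eps,\nonumber\\
\|D(t')\|&\le2\bigl(\eps+\|D(c)\|+\gamma(s)\gamma(c)\bigr)+\eps
\le11\eps+2\sqrt{2\eps}\,\gamma(c),\nonumber\\
\|D(c^2)\|&\le\tfrac12\bigl(\|D(t')\|+\eps+\gamma(t')\gamma(t)\bigr)
\le\|D(t')\|+\eps,\nonumber\\
\gamma(c)^2&\le\|D(c^2)\|+2\|D(c)\|\le20\eps+2\sqrt{2\eps}\,\gamma(c).
\end{align}
The last inequality forces $\gamma(c)\le7\sqrt\eps$, so $\sJ_c$ is controlled
by Eq.\,(\ref{eq:nuJ}). Finally, a monomial of degree at least three has the
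form $(a\circ b)\circ c$ for suitable monomials $a,b,c$. Eq.\,(\ref{eq:id4})
involves only monomials of smaller degree on its right-hand side, and induction
completes the proof.\done

The next lemma passes from Jordan multiplication to left multiplication. Let
$E_{ij}$, $1\le i,j\le k$, be matrix units on $A$, that is,
$E_{ij}^\dagger=E_{ji}$ and $E_{ij}E_{i'j'}=\delta_{ji'}E_{ij'}$. Their unit
$\sum_jE_{jj}$ need not be the identity. For $i\ne j$, we write
$\langle\lambda\rangle_{ij}\coloneqq\lambda E_{ij}+\bar\lambda E_{ji}$.

\begin{lemma}\label{lem:units}
Let $k\ge3$ be bounded. Suppose that all the $E_{jj}$ are accessible, that
$\langle1\rangle_{ij}$ is accessible along the edges of a connected graph on
$\{1,\dots,k\}$, and that one $\langle\ii\rangle_{ij}$ is accessible. Then all
the maps $\sL_{E_{ij}}$ are controlled.
\end{lemma}

\paragraph{Proof.}
For distinct $i,j,n$ we have
$2\langle\lambda\rangle_{ij}\circ\langle\mu\rangle_{jn}
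=\langle\lambda\mu\rangle_{in}$. Following paths in the graph, we obtain first
every $\langle1\rangle_{ij}$ and then every $\langle\ii\rangle_{ij}$. Hence all
the $E_{ij}$ are accessible. For $i\ne j$, we have $E_{ij}=[E_{ii},E_{ij}]$, so
$\sL_{E_{ij}}$ is controlled by Lemma~\ref{lem:Jordan} and
Eq.\,(\ref{eq:id2}). Lastly, $\sL_{E_{ii}}=\sL_{E_{ij}}\sL_{E_{ji}}$.\done

\subsection{Averaging over an operator basis}

\noindent The last tool is a version of Johnson's averaging argument
\cite{Johnson}. It bounds $D$ without a factor that counts the elements of the
basis.

\begin{lemma}\label{lem:average}
Let $\fA$ be a $*$-algebra of operators on $A$ that is isomorphic to a full
matrix algebra, with unit $e$. Let $f\in\fA$ be a projection of rank $m$ in
this matrix algebra, and let $\mathcal{U}$ be a set of $m^2$ unitaries of
$f\fA f$ that are orthogonal for the trace inner product. Let
$b_1,\dots,b_t\in\fA$ be contractions with
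$Y\coloneqq\sum_ib_i^\dagger fb_i\ge ce$, where $c>0$. Then every contraction
$x\in\fA\otimes\mathscr{L}(\mathscr{E}_S)$ satisfies:
\begin{equation}
\|D(x)\|\le\nu(\sL_e)+\frac{2t}{c}\,
\max_{u\in\mathcal{U},\,i}\nu(\sL_{ub_i}).\label{eq:average}
\end{equation}
\end{lemma}

\paragraph{Proof.}
Put $\alpha_{u,i}=m^{-2}Y^{-1}b_i^\dagger u^\dagger$ and $\beta_{u,i}=ub_i$,
with the inverse taken in $\fA$. We omit the indices in the sums. Then
$\sum\alpha\beta=e$ and $\sum\|\alpha\|\le t/c$. Identify $\fA$ with a matrix
algebra in which $f=\sum_{j\le m}|j\rangle\langle j|$. Completeness of the
orthogonal basis $\mathcal{U}$ means that
$\sum_uu^\dagger\otimes u=m\sum_{j,n\le m}|j\rangle\langle n|\otimes
|n\rangle\langle j|$. Since $\sum_iY^{-1}b_i^\dagger fb_i=e$, it follows that:
\begin{equation}
\sum\alpha\otimes\beta=\frac1m\sum_{n\le m}\ \sum_{\text{all }j}
|j\rangle\langle n|\otimes|n\rangle\langle j|.
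\end{equation}
This expression shows that $\sum\alpha\otimes\beta x=\sum x\alpha\otimes\beta$
for $x\in\fA$. Therefore:
\begin{equation}
\sum\alpha\,D(\beta x)=x\sum\alpha\,D(\beta).\label{eq:swap}
\end{equation}
Because $D$ acts as the identity map on the factor $S$, Eq.\,(\ref{eq:swap})
extends by linearity to $x\in\fA\otimes\mathscr{L}(\mathscr{E}_S)$.

Let $\|x\|\le1$. Since $D(1)=0$, we have $\|D(\beta)\|\le\nu(\sL_\beta)$, so the
right-hand side of Eq.\,(\ref{eq:swap}) has norm at most
$\sum\|\alpha\|\nu(\sL_\beta)$. The left-hand side differs from
$\sum\alpha\beta D(x)=eD(x)$ by at most the same amount. Finally, $eD(x)$
differs from $D(ex)=D(x)$ by at most $\nu(\sL_e)$.\done

\section{Derivation of the partial trace from two marginal distributions}

\noindent We now state the main result. In part (C), discrete position and
momentum are the nondegenerate observables whose eigenbases are those of
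$Z|j\rangle=e^{2\pi\ii j/d}|j\rangle$ and $X|j\rangle=|j+1\bmod d\rangle$.

\begin{theorem}\label{thm:main}
Let $d\ge3$, $N\ge3$ and $\ell=\lceil\log_Nd\rceil$.
\begin{enumerate}
\item[(A)] There is a test of two sharp observables, with at most $N$ and at
most three outcomes, for which every reduction rule satisfies:
\begin{equation}
\delta\le C\,\ell^{2}\,\eps.\label{eq:upper}
\end{equation}
\item[(B)] For every test whose effects span a space of dimension at most $N$,
and every $\theta\in(0,\pi/\ell]$, there is a channel with:
\begin{equation}
\delta\ge1-\cos(\ell\theta),\qquad\eps\le1-\cos\theta.\label{eq:lower}
\end{equation}
\item[(C)] For the test formed by discrete position and momentum, every
reduction rule satisfies $\delta\le C\eps$.
\end{enumerate}
Parts (A) and (C) hold for every $B$ and every allowed reference system $S$. In
particular, for channels they bound $\|\cR-\Tr_B\|_\diamond$.
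\end{theorem}

To compare (A) with (B), let $\kappa(d,M)$ be the infimum of the constants $K$
such that some test with at most $M$ outcomes in total guarantees
$\delta\le K\eps$ for all reduction rules. Letting $\theta\to0$ in (B) with
$N=M$, and using (A) with $N=M-3\ge\sqrt M$, we obtain:
\begin{equation}
\lceil\log_Md\rceil^{2}\ \le\ \kappa(d,M)\ \le\ C\,\lceil\log_Md\rceil^{2},
\qquad d\ge3,\quad M\ge6.\label{eq:law}
\end{equation}
The loss also occurs far from the partial trace. For $\theta=\pi/\ell$, the
channel in (B) has the maximal error $\delta=2$, although
$\eps\le\pi^2/(2\ell^2)$.

\paragraph{Proof of (A).}
It suffices to show that $\delta\le C\ell\eta$. Since
$\eta=\sqrt{\eps\delta}$ and $\delta$ is finite, squaring then gives
Eq.\,(\ref{eq:upper}). We first assume $d\ge24$. The smaller dimensions are
treated in Step~5.

\medskip\noindent\emph{Step 1: short words for an operator basis.}
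Let $g$ be the largest number not exceeding $d/2$ of the form $g=k\,2^q$, with
$k\in\{6,8\}$ and $q\ge1$. Consecutive terms of the sequence
$12,16,24,32,\dots$ have ratio at most $3/2$. Hence $0\le d-2g\le g$. We put
$m=2^q$ and regard $\mathbb{C}^m$ as $q$ qubits, with Pauli operators $Z_j$ and
$X_j$. We also put:
\begin{equation}
r=\min\bigl\{q,\ 1+\lfloor\log_2(N-2)\rfloor\bigr\},\qquad n=\lceil2q/r\rceil.
\end{equation}
If $r=q$, then $n=2$. Otherwise $2^r\ge N-1\ge\sqrt N$. In both cases,
$n\le4\ell$.

Let $U$ be the cyclic shift $j\mapsto j+1$ of the qubits, followed by a
Hadamard gate on the first qubit. As $j$ runs from $0$ to $2q-1$, the operator
$U^jZ_1U^{-j}$ runs through $Z_1,\dots,Z_q,X_1,\dots,X_q$. Put $W=U^r$. The
operators $W^iZ_jW^{-i}$, with $0\le i<n$ and $1\le j\le r$, then include all
these generators. Every Pauli string is therefore, up to a phase, a product
$\prod_{i=0}^{n-1}W^iz_iW^{-i}$, where each $z_i$ is a product of some of
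$Z_1,\dots,Z_r$. Multiplying on the right by $W^n$, we obtain $m^2$ orthogonal
unitaries of the form:
\begin{equation}
u=z_0W\,z_1W\cdots z_{n-1}W.\label{eq:words}
\end{equation}

\medskip\noindent\emph{Step 2: the two observables.}
Let $\mathscr{G}=\mathbb{C}^k\otimes\mathbb{C}^m$, and let $E_{ij}$ be the
matrix units of the first factor. On $\mathscr{G}$, we define:
\begin{align}
y&=\sum_{j=3}^kE_{1j}+E_{23}+\ii E_{24}+E_{25}\otimes W+E_{26}\otimes Z_1,
\nonumber\\
h&=\sum_{j=1}^kj\,E_{jj}+y+y^\dagger.\label{eq:h}
\end{align}
The triangle inequality gives $\|h\|\le28$. Let $F_1=\frac38+\frac{1}{256}h$,
let $F_3$ be one quarter of any projection of rank $d-2g$, and let
$F_2=1-F_1-F_3$. Then $\frac14\le F_1\le\frac12$ and $F_2\ge\frac14$.

We use the Naimark dilation of these three effects. Identify $\mathscr{E}_A$
with the $d$-dimensional space
$\mathscr{G}\oplus\mathscr{G}\oplus\mathrm{ran}\,F_3$, and let $Q_1,Q_2,Q_3$ be
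the projections onto its summands. They form the second observable. The map
$V\psi=(\sqrt{F_1}\psi,\sqrt{F_2}\psi,\sqrt{F_3}\psi)$ is an isometry, by which
we identify $\mathscr{G}$ with a subspace of $\mathscr{E}_A$. Operators on
$\mathscr{G}$ are extended by zero. The projection $p=VV^\dagger$ satisfies:
\begin{equation}
pQ_1p=F_1,\qquad\sum_{i=1}^3Q_ipQ_i\ge\tfrac14.\label{eq:Naimark}
\end{equation}
The inequality holds because $Q_ipQ_i$ acts on the $i$th summand as $F_i$ acts
on its range.

Put $p'=E_{11}+E_{22}$ and $p''=p-p'$. The first observable consists of $1-p$,
$p''$ and the projections $p'\otimes\Pi$, where $\Pi$ runs over the $2^{r-1}$
joint eigenprojections of $Z_2,\dots,Z_r$ (for $r=1$, take $\Pi=1$). It has
$2^{r-1}+2\le N$ outcomes.

\medskip\noindent\emph{Step 3: control of left multiplications.}
By Eq.\,(\ref{eq:Naimark}), $h=256\,pQ_1p-96\,p$ is accessible. So is
$p'hp'+p''hp''=\sum_jjE_{jj}$. Polynomial interpolation at $0,1,\dots,k$ shows
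that every $E_{jj}$ is accessible. For $i\ne j$ and any $x$, we have:
\begin{equation}
4E_{ii}\circ(E_{jj}\circ x)=E_{ii}xE_{jj}+E_{jj}xE_{ii}.\label{eq:entry}
\end{equation}
Taking $x=h$, we find that $\langle1\rangle_{1j}$ for $j\ge3$,
$\langle1\rangle_{23}$ and $\langle\ii\rangle_{24}$ are accessible. By
Lemma~\ref{lem:units}, all the $\sL_{E_{ij}}$ are controlled, and hence so are
$\sL_p$ and $\sL_{1-p}$.

Next, let $z$ be any product of some of $Z_2,\dots,Z_r$. Then $p'\otimes z$ is
a function of the first observable, and:
\begin{align}
E_{25}\otimes W&=[E_{22},h]\,E_{55}, &
E_{26}\otimes Z_1&=[E_{22},h]\,E_{66},\nonumber\\
E_{31}\otimes z&=[E_{31},p'\otimes z], &
pQ_i(1-p)&=[p,Q_i]\,(1-p).\label{eq:extract}
\end{align}
By Lemma~\ref{lem:Jordan} and Eq.\,(\ref{eq:id3}), left multiplication by each
of these operators is controlled. Multiplying by matrix units, we see that the
same is true of $E_{11}\otimes W$, $E_{11}\otimes Z_1$ and $E_{11}\otimes z$.

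For contractions $a$ and $b$, Eq.\,(\ref{eq:Leibniz}) gives
$\nu(\sL_{ab})\le\nu(\sL_a)+\nu(\sL_b)$. Errors therefore add along a word, and
every $u$ in Eq.\,(\ref{eq:words}) satisfies:
\begin{equation}
\nu(\sL_{E_{11}\otimes u})\le Cn\eta\le C\ell\eta.\label{eq:wordbound}
\end{equation}

\medskip\noindent\emph{Step 4: averaging.}
We apply Lemma~\ref{lem:average} to the algebra of all operators on $A$. Take
$f=E_{11}$, and let $\mathcal{U}$ consist of the operators $E_{11}\otimes u$.
As contractions $b$, take the $4k\le32$ operators $E_{1j}$ and
$E_{1j}Q_i(1-p)$. Each $\sL_b$ is controlled by Step~3. Moreover, by
Eq.\,(\ref{eq:Naimark}):
\begin{equation}
\sum_bb^\dagger fb=p+(1-p)\Bigl(\sum_iQ_ipQ_i\Bigr)(1-p)\ge\tfrac14.
\end{equation}
Since $\nu(\sL_1)=0$, Eqs.\,(\ref{eq:average}) and (\ref{eq:wordbound}) give
$\delta\le C\ell\eta$.

\medskip\noindent\emph{Step 5: the dimensions $3\le d<24$.}
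Now put $g=\lceil d/2\rceil$ and $\theta_j=j/g$, and choose an orthonormal
basis $e_1,\dots,e_g,e'_1,\dots,e'_{d-g}$. Let $p$ project onto the span of the
$e_j$, and let $p_1$ project onto the line through $\sum_je_j$. Let $Q_1$
project onto the span of the vectors $\cos\theta_j\,e_j+\sin\theta_j\,e'_j$,
$j\le d-g$. The kernel of $Q_1$ has the orthonormal basis
$v_j=\sin\theta_j\,e_j-\cos\theta_j\,e'_j$, $j\le d-g$, completed by $v_g=e_g$
when $d$ is odd. Let $Q_2$ project onto the line through $v_1+\ii v_2$. The two
observables are $\{p_1,p-p_1,1-p\}$ and $\{Q_1,Q_2,1-Q_1-Q_2\}$.

Only finitely many dimensions occur, so any polynomial that we choose has
bounded degree and coefficients. The operators $pQ_1p$ and $(1-p)Q_1(1-p)$ are
diagonal, with distinct nonzero entries $\cos^2\theta_j$ and $\sin^2\theta_j$,
respectively, for $j\le d-g$. Interpolation makes the projection onto every
basis vector accessible; for $e_g$ with $d$ odd, we subtract the others from
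$p$. We then extract matrix entries by Eq.\,(\ref{eq:entry}). The operator
$Q_1$ gives a nonzero real entry between $e_j$ and $e'_j$, and $p_1$ gives one
between $e_1$ and every other $e_j$. The operator $Q_2$ gives a nonzero, purely
imaginary entry between $e_1$ and $e_2$. Thus Lemma~\ref{lem:units} applies to
the $d\times d$ matrix units. Lemma~\ref{lem:average}, with $m=1$, $f=E_{11}$
and $b_j=E_{1j}$, gives $\delta\le C\eta$.\done

\paragraph{Proof of (B).}
The span $\mathscr{S}$ of the effects contains the identity. Choose a unit
vector $v$, and define $\mathscr{K}_0=\mathbb{C}v$ and
$\mathscr{K}_{j+1}=\mathrm{span}(\mathscr{S}\mathscr{K}_j)$. These subspaces
are nested, and $\dim\mathscr{K}_j\le N^j$. Since $N^{\ell-1}<d$, there is a
unit vector $v'$ orthogonal to $\mathscr{K}_{\ell-1}$.

Let $\Pi_0$ project onto $\mathscr{K}_0$, let $\Pi_j$ project onto
$\mathscr{K}_j\ominus\mathscr{K}_{j-1}$ for $0<j<\ell$, and let $\Pi_\ell$
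project onto $\mathscr{K}_{\ell-1}^\perp$. With $H=\sum_jj\,\Pi_j$, consider
the channel:
\begin{equation}
\cR(\rho)=\frac12\sum_\pm e^{\pm\ii\theta H}\,(\Tr_B\,\rho)\,
e^{\mp\ii\theta H}.
\end{equation}
Its dual multiplies the block $\Pi_ix\Pi_j$ by $\cos((i-j)\theta)$. A Hermitian
$x\in\mathscr{S}$ maps $\mathscr{K}_j$ into $\mathscr{K}_{j+1}$, so its blocks
vanish when $|i-j|>1$. Writing $\sigma=\sum_j(-1)^j\Pi_j$, we get:
\begin{equation}
D(x)=(\cos\theta-1)\,\frac{x-\sigma x\sigma}{2}.
\end{equation}
By Eq.\,(\ref{eq:dual}), $\eps\le1-\cos\theta$. On the other hand, the
Hermitian operator $x=|v\rangle\langle v'|+|v'\rangle\langle v|$ has norm one
and satisfies $D(x)=(\cos(\ell\theta)-1)\,x$. Hence
$\delta\ge1-\cos(\ell\theta)$.\done

\paragraph{Proof of (C).}
Let $u$ and $v$ be unitary functions of the two observables, one of each, such
that $vuv^\dagger=\omega u$ for a scalar $\omega$. Direct expansion gives:
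\begin{equation}
(\sL_v\sR_v)\,\sJ_u\,(\sL_{v^\dagger}\sR_{v^\dagger})-\bar\omega\,\sJ_u
=\ii\,(\mathrm{Im}\,\omega)\,\sL_u.\label{eq:Weyl}
\end{equation}
The left-hand side is controlled by Lemma~\ref{lem:Jordan}(i) and
Eq.\,(\ref{eq:id1}). Hence $\sL_u$ is controlled whenever
$|\mathrm{Im}\,\omega|\ge\frac12$.

Take $u=Z^a$ with $2a\not\equiv0\pmod d$. As $v$ runs over the powers of $X$,
the phase $\omega$ runs over a cyclic group of order at least three. Such a
group meets every closed arc of length $2\pi/3$, so one of its elements has
$\mathrm{Im}\,\omega\ge\frac12$. Thus $\sL_{Z^a}$ is controlled. The case $a=0$
is trivial, and for even $d\ge4$ we write $Z^{d/2}=Z\cdot Z^{d/2-1}$. The same
argument applies to the powers of $X$.

Left multiplication by each of the $d^2$ orthogonal unitaries $X^aZ^b$ is
therefore controlled. Lemma~\ref{lem:average}, with $f=b_1=1$ and $t=1$, gives
$\delta\le C\eta$, and hence $\delta\le C\eps$.\done

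\section{Discussion}

\noindent Theorem~\ref{thm:main} derives the partial trace from weaker
hypotheses than those of \cite{MFC}. Exact marginalization for all observables
implies Eq.\,(\ref{eq:affine}) and $\eps=0$. We need only
Eq.\,(\ref{eq:affine}) and two observables, and the conclusion survives when
$\eps>0$, with the optimal amplification of Eq.\,(\ref{eq:law}).

The hypotheses of part (A) cannot simply be removed. One sharp observable is
insufficient, since dephasing in its eigenbasis leaves its marginal intact. Two
yes--no sharp observables are insufficient for $d\ge3$, since two projections
have a common invariant subspace of dimension one or two, and one may dephase
between that subspace and its complement. For $d=2$, any two sharp observables
are preserved by a reflection of the Bloch ball, which respects mixtures.
Finally, suppose that Eq.\,(\ref{eq:affine}) is dropped. If the effects do not
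span all operators, choose a Hermitian $x$ of norm one that is orthogonal to
them. The continuous assignment
$\rho\mapsto\Tr_B\,\rho+\lambda_{\min}(\Tr_B\,\rho)\,x$ then produces states
with the correct marginals. Without the condition on mixtures, at least $d+1$
sharp observables are therefore needed.

In infinite dimension, the proof of (B) works for every $\ell$. No test with
finitely many outcomes in total is then stable. Two observables with continuous
spectra do suffice, as we now show. In this setting, the sum over outcomes in
Eq.\,(\ref{eq:errors}) is replaced by the total variation norm of the
difference of the two measures.

\begin{theorem}\label{thm:line}
Let $\mathscr{E}_A=L^2(\mathbb{R})$, and let the test consist of position
$\widehat Q$ and momentum $\widehat P$. Then every reduction rule satisfies
$\delta\le C\eps$, for every allowed reference system $S$.
\end{theorem}

\paragraph{Proof.}
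Here $\eps$ is the supremum of $\|D(\varphi(\widehat Q))\|$ and
$\|D(\varphi(\widehat P))\|$ over real Borel functions with $|\varphi|\le1$.
Lemmas~\ref{lem:Jordan}(i) and \ref{lem:average} and Eq.\,(\ref{eq:Weyl}) did
not use the finiteness of $d$. Let $u_t=e^{-\ii t\widehat P}$ be the
translation by $t$. For $t\ne0$, Eq.\,(\ref{eq:Weyl}) with
$v=e^{\ii\pi\widehat Q/(2t)}$ has $|\mathrm{Im}\,\omega|=1$. Hence $\sL_{u_t}$
is controlled, uniformly in $t$.

We identify functions with the corresponding functions of $\widehat Q$. For a
complex function with $|\varphi|\le1$, put
$\Delta_t\varphi=u_t\varphi u_{-t}-\varphi=[u_t,\varphi]\,u_{-t}$. By
Eq.\,(\ref{eq:id3}), $\sL_{\Delta_t\varphi}$ is controlled. Suppose that
$\varphi$ is supported in a finite interval $I$, with indicator $\chi_I$. If
$t$ exceeds the length of $I$, then
$(\Delta_t\varphi)(\Delta_{-t}\chi_I)=\varphi$. Thus $\sL_\varphi$ is
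controlled, uniformly in $\varphi$ and $I$.

Divide $[-2^n,2^n)$ into $m=2^{2n+1}$ consecutive cells $I_j$ of length
$\tau=2^{-n}$. The operators $\chi_{I_i}u_{(i-j)\tau}\chi_{I_j}$ are the matrix
units of an algebra $\fA_n$. Its unit and the powers $Z^b$ of its clock matrix
are functions $\varphi$ of the kind just considered. A power of its cyclic
shift has the form $X^a=u_{a\tau}\chi'+u_{(a-m)\tau}\chi''$, where $\chi'$ and
$\chi''$ are indicators of finite intervals. Hence every $\sL_{X^aZ^b}$ is
controlled. Lemma~\ref{lem:average}, with $f=b_1=e$, gives $\|D(x)\|\le C\eta$
on the unit ball of $\fA_n\otimes\mathscr{L}(\mathscr{E}_S)$, uniformly in $n$.

The algebras $\fA_n$ increase with $n$. The weak closure of their union
contains all bounded functions of $\widehat Q$ and all dyadic translations, so
it consists of all bounded operators. By Kaplansky's density theorem, the unit
ball of a weakly dense $*$-subalgebra is weak-$*$ dense in the full unit ball.
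The map $D$ is weak-$*$ continuous because it is a dual map. Therefore
$\delta\le C\eta$, which implies $\delta\le C\eps$.\done

Three limitations should be noted. The constants $C$ are large, and we have not
optimized them. The upper bound in Eq.\,(\ref{eq:law}) is proved only for six
or more outcomes. Moreover, $\eps$ is a supremum over all global states, so our
bounds concern the rigidity of the reduction rule, and not the number of
experimental runs needed to check it.

Finally, we place these results among earlier ones. The Cauchy--Schwarz
argument behind Eq.\,(\ref{eq:CS}) is classical. It underlies the
noncommutative Korovkin theorem of Priestley \cite{Priestley} and the theory of
multiplicative properties of positive maps \cite{Stormer}. Uniqueness at
$\eps=0$, for sharp observables that generate the Jordan algebra of Hermitian
matrices, follows from that theory and is not claimed as new. The form $\Gamma$
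is a Jordan analogue of Lindblad's dissipation function \cite{Lindblad}, and
Eq.\,(\ref{eq:id4}) is a standard identity of Jordan algebras. Encoding many
operators in the blocks of a few projections is a familiar device; compare
Davis's theorem on three generating projections \cite{Davis}. The averaging of
Lemma~\ref{lem:average} comes from Johnson \cite{Johnson} and has been used for
dimension-independent estimates on channels by Kitaev \cite{Kitaev}. The slowly
varying operator $H$ in the proof of (B) is a finite version of a quasicentral
approximate unit \cite{Arveson}.

The closest quantitative results concern the certification of quantum gates.
Hofmann bounded the process fidelity by the classical fidelities in two
complementary bases \cite{Hofmann}, and Renes gave related conditions for
approximate error correction \cite{Renes}. Small sets of identifying inputs and
their robustness were studied in \cite{Reich,Mayer}. Lin and Li have recently
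found the sharp coefficient between the mean loss of a set of pure probes and
the average gate infidelity \cite{LinLi}. These works assume complete
positivity and bound fidelities from errors on selected inputs. Converting an
average fidelity into a diamond distance costs a power of $d$ in general. In
the worst-case setting, the standard dimension-independent estimates have a
square-root form \cite{KSW,Watrous}. For instance, a channel that moves
\emph{every} state by at most $\eps$ in trace norm is within $\sqrt{2\eps}$ of
the identity in diamond norm \cite[Sec.~3.3]{Watrous}. With $B$ trivial,
Theorem~\ref{thm:main}(C) makes this dependence linear and requires the error
to be small for only two observables. To our knowledge, these linear bounds
from two marginals for merely positive maps, the construction in (A) and the
matching law of Eq.\,(\ref{eq:law}) have not appeared before.

\begin{thebibliography}{99}

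\bibitem{NC} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and
Quantum Information}. (Cambridge University Press, Cambridge, 2000).

\bibitem{MFC} A. Macho-Ortiz, F. J. Fraile-Pel\'aez, and J. Capmany,
``Emergence of the partial trace from classical probability theory,''
arXiv:2603.24290 (2026).

\bibitem{Priestley} W. M. Priestley, ``A noncommutative Korovkin theorem,''
Journal of Approximation Theory \textbf{16}, 251 (1976).

\bibitem{Stormer} E. St{\o}rmer, ``Multiplicative properties of positive
maps,'' Mathematica Scandinavica \textbf{100}, 184 (2007).

\bibitem{Kadison} R. V. Kadison, ``A generalized Schwarz inequality and
algebraic invariants for operator algebras,'' Annals of Mathematics
\textbf{56}, 494 (1952).

\bibitem{Johnson} B. E. Johnson, ``Approximate diagonals and cohomology of
certain annihilator Banach algebras,'' American Journal of Mathematics
\textbf{94}, 685 (1972).

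\bibitem{Lindblad} G. Lindblad, ``On the generators of quantum dynamical
semigroups,'' Communications in Mathematical Physics \textbf{48}, 119 (1976).

\bibitem{Davis} C. Davis, ``Generators of the ring of bounded operators,''
Proceedings of the American Mathematical Society \textbf{6}, 970 (1955).

\bibitem{Kitaev} A. Kitaev, ``Almost-idempotent quantum channels and
approximate $C^*$-algebras,'' arXiv:2405.02434 (2024).

\bibitem{Arveson} W. Arveson, ``Notes on extensions of $C^*$-algebras,'' Duke
Mathematical Journal \textbf{44}, 329 (1977).

\bibitem{Hofmann} H. F. Hofmann, ``Complementary classical fidelities as an
efficient criterion for the evaluation of experimentally realized quantum
operations,'' Physical Review Letters \textbf{94}, 160504 (2005).

\bibitem{Renes} J. M. Renes, ``Uncertainty relations and approximate quantum
error correction,'' arXiv:1605.01420 (2016).

\bibitem{Reich} D. M. Reich, G. Gualdi, and C. P. Koch, ``Minimum number of
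input states required for quantum gate characterization,'' Physical Review A
\textbf{88}, 042309 (2013).

\bibitem{Mayer} K. Mayer and E. Knill, ``Quantum process fidelity bounds from
sets of input states,'' Physical Review A \textbf{98}, 052326 (2018).

\bibitem{LinLi} R. Lin and G. Li, ``Probe geometry and the cost of quantum gate
certification,'' arXiv:2611.40682 (2026).

\bibitem{KSW} D. Kretschmann, D. Schlingemann, and R. F. Werner, ``The
information-disturbance tradeoff and the continuity of Stinespring's
representation,'' IEEE Transactions on Information Theory \textbf{54}, 1708
(2008).

\bibitem{Watrous} J. Watrous, \emph{The Theory of Quantum Information}.
(Cambridge University Press, Cambridge, 2018).

\end{thebibliography}
\end{document}
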